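# Inequivalent Mirrors and Toric Specializations of a Smooth Fano Fourfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The programme to classify Fano manifolds by mirror symmetry rests on the conjecture that the Laurent polynomial mirrors of a Fano manifold form a single mutation class. We disprove this conjecture in dimension four and Picard rank one. The Ottem–Rennemo fourfold has two explicit rigid mirrors, each attached to a toric specialization, whose general fibres are not even birational. The cluster variety of the first mirror has no torus chart giving the second specialization. In every dimension $n\ge4$ we obtain a Fano manifold with at least $\lfloor n/4\rfloor+1$ inequivalent mirrors.

## 1. Introduction

The ground field is $\mathbb C$.

The Fanosearch programme proposes to classify Fano manifolds by listing Laurent polynomials up to mutation [CCGGK, CKPT]. Corti [Co] gives this a geometric form: the toric specializations of a Fano variety should all come from the torus charts of one cluster variety. Both proposals presuppose that a Fano manifold has essentially one mirror. The purpose of this paper is to show that it can have more.

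There is substantial evidence for uniqueness. Corti's conjecture holds for surfaces [Co, Sec. 3]. Mutation classes of rigid maximally mutable Laurent polynomials match the smooth del Pezzo surfaces and, for reflexive Newton polytopes, the 98 families of Fano threefolds with very ample anticanonical class [CKPT]. In any dimension, the standard mirrors of a toric complete intersection are mutation equivalent [DH, Pr]. To our knowledge, inequivalent mirrors of a smooth Fano variety have not been found before.

### 1.1. A fourfold with two mirrors

Let $N$ be a lattice with dual $M$. Each $u\in M$ grades $\mathbb C[N]$, and we call the graded pieces of a Laurent polynomial its *levels*. Cluster varieties, torus charts, toric specializations, and the toric variety $X_P$ of a Fano polytope $P$ are as in [Co].

**Definition 1.** A *mutation datum of* $f\in\mathbb C[N]$ is a pair $(u,h)$, with $u\in M$ primitive and $h\in\mathbb C[u^\perp\cap N]$ not a monomial, such that $h^k$ divides the level $-k$ part of $f$ for all $k>0$. The substitution $x^n\mapsto x^nh^{\langle u,n\rangle}$ then turns $f$ into a Laurent polynomial, called a *mutation* of $f$.

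**Definition 2.** We call $f$ a *mirror* of a Fano manifold $X$ if its exponents generate $N$ and $\sum_d \operatorname{const}(f^d)\,t^d$ is the regularized quantum period of $X$.

Suppose that $f$ has constant term $0$ and coefficient $1$ at every vertex of its Newton polytope. We call $f$ *rigid* if no other such polynomial with the same Newton polytope admits all the mutation data of $f$. This is the criterion for a rigid maximally mutable Laurent polynomial given in [CKPT, Sec. 2].

**Conjecture 3** [CKPT, Sec. 1]. *Any two mirrors of a Fano manifold are connected by a sequence of mutations.*

**Definition 4.** Let $W$ be the double cover of the hypersurface $\{\det=0\}$ in the $\mathbb P^{14}$ of symmetric $5\times5$ matrices, given by the two rulings of a quadric of rank four. Let $X\subset W$ be the preimage of a general $\mathbb P^5$.

Ottem and Rennemo [OR] prove that $X$ is a smooth Fano fourfold of Picard rank one with $H^3(X,\mathbb Z)=\mathbb Z/2$. Its anticanonical class is the hyperplane class $H$.

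Put $s_l=t_l+\dots+t_4$, and define

$$f_1=\frac{(1+s_1^2)(1+s_2^2)(1+s_3^2)(1+s_4^2)}{t_1t_2t_3t_4},$$

$$f_2=\frac{(1+p)(1+q)}{pq}\,\bigl(p+q+(1+p)x\bigr)\bigl(p+q+(1+q)y\bigr)\Bigl(1+\frac1{pq}+\frac{1+p}{px}+\frac{1+q}{qy}\Bigr).$$

The lattice of $f_1$ is $N_1=\{n\in\mathbb Z^4:\sum n_i\text{ even}\}$, and that of $f_2$ is $N_2=\mathbb Z^4$. In both cases the exponents generate the lattice, the coefficients are non-negative integers, and the vertex coefficients are $1$. Write $P_i=\operatorname{Newt}f_i$ and $g_i=f_i-16$.

**Theorem 5.**

1. *The polytopes $P_1$ and $P_2$ are Fano, and $X_{P_1}$ and $X_{P_2}$ are toric specializations of $X$.*
2. *Both $g_1$ and $g_2$ are mirrors of $X$.*
3. *Both $g_1$ and $g_2$ are rigid.*
4. *A smooth projective model of the general fibre of $g_1$ has a connected étale double cover. A smooth projective model of the general fibre of $g_2$ is simply connected.*

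*In particular, no birational map of tori takes $g_1$ to $g_2$, and Conjecture 3 is false.*

Thus the conjectural one-to-one correspondence of [CKPT] between Fano varieties and mutation classes of rigid polynomials fails for smooth fourfolds.

A Laurent polynomial determines a cluster variety through its mutation data. For a rigid mirror, this is the variety expected to satisfy Corti's conjecture [Co, Conjecture 18 and Sec. 4.1]. For $g_1$ it does not.

**Corollary 6.** *Let $U$ be a cluster variety with a regular function $g$ that equals $g_1$ in the reference chart. There is no torus chart $j$ on $U$ with $\operatorname{Newt}(g\circ j)\cong P_2$. Hence the charts of $U$, polarized by $g$, miss a toric specialization of $X$.*

**Corollary 7.** *Write $n=4m+k$ with $m\ge1$ and $k\ge0$. The Fano $n$-fold $X^m\times(\mathbb P^1)^k$ has $m+1$ pairwise mutation-inequivalent mirrors, each attached to a toric specialization.*

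**Remark 8.**

1. Corollary 6 concerns a cluster variety polarized by a mirror, as in [Co, Remark 17]. We do not exclude that some other polarized cluster variety reproduces the list of toric specializations of $X$. Nor do we claim that $P_1$ and $P_2$ are inequivalent under combinatorial mutations, which forget coefficients.
2. We found $f_1$ by rewriting Hosono and Takagi's mirror family of Reye congruences near its second point of maximal unipotent monodromy [HT]. The polynomial $f_2$ is a product of Penner's horocycle lengths on a five-punctured sphere. Such lengths appear as potentials in [GS]. No result of these papers is used below.

### 1.2. Plan of the paper

Sec. 2 constructs the two specializations, and Sec. 3 computes the periods. Sec. 4 proves rigidity, inequivalence and the corollaries.

## 2. The two toric specializations

For a lattice polytope $P$ with the origin in its interior, put

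$$\delta_P(m)=\max_{n\in P}\bigl(-\langle m,n\rangle\bigr),\qquad S_P=\{(m,e)\in M\oplus\mathbb Z:\delta_P(m)\le e\}.$$

### 2.1. Linear sections

Let $B$ be a variable $4\times5$ matrix and let $R=\mathbb C[B]^{SO(4)}$. Then $W=\operatorname{Proj}R$ [OR, Sec. 2.3]. The ring $R$ is generated by the entries of $A=B^{T}B$, in degree $1$, and the signed maximal minors $\Delta_1,\dots,\Delta_5$ of $B$, in degree $2$. We have $\det A=0$ and $A\Delta=0$, and each $\Delta_i\Delta_j$ is a polynomial in $A$.

Call a six-dimensional space $L$ of symmetric matrices *admissible* if $\det$ does not vanish identically on it. Let $R_L$ be the quotient of $R$ by the nine linear equations of $L$. For admissible $L$, this ring is finite over $\mathbb C[L]/(\det)$, so it has dimension $5$. Since $R$ is Cohen–Macaulay of dimension $14$, the rings $R_L$ form a flat family. For general $L$ we have $X=\operatorname{Proj}R_L$.

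**Lemma 9.** *Suppose that $\mathbb C[S_P]$ is the special fibre of a flat family of graded rings over a smooth curve, whose other fibres are rings $R_L$ with $L$ admissible. Then $P$ is Fano and $X_P$ is a toric specialization of $X$.*

*Proof.* Choose homogeneous generators of the family near the special fibre. They map the curve to the Hilbert scheme of graded quotients of a weighted polynomial ring. The quotients isomorphic to some admissible $R_L$ form an irreducible set, because they are parametrized by an open subset of a vector bundle over the space of admissible $L$. So there is a family over a smooth curve with special fibre $\mathbb C[S_P]$, having $X$ as a member, whose general member is smooth.

Let $\mathcal X$ be the Proj of this family, $X_0$ its special fibre, and $\mathcal H$ the relatively ample $\mathbb Q$-Cartier class given by the grading. The class $K_{\mathcal X}+\mathcal H$ is trivial on the generic fibre, and $X_0$ is normal and irreducible. Hence $K_{\mathcal X}\sim_{\mathbb Q}-\mathcal H$ near $X_0$. The family is therefore $\mathbb Q$-Gorenstein, and $-K_{X_0}\sim_{\mathbb Q}\mathcal H|_{X_0}$.

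If the vertices of $P$ have divisibilities $k_i$, this last relation reads $\sum D_i\sim_{\mathbb Q}\sum D_i/k_i$, where the $D_i$ are the toric divisors. So all $k_i=1$. ∎

### 2.2. Tridiagonal matrices

The dual of $N_1$ is $M_1=\mathbb Z^4\cup(\frac12+\mathbb Z)^4$. We call the points of $\mathbb Z^4$ *even* and the others *odd*.

**Proposition 10.** *The variety $X_{P_1}$ is a toric specialization of $X$. There are no odd points with $\delta_{P_1}\le1$, and exactly five with $\delta_{P_1}\le2$.*

*Proof.* **Step 1: the semigroup.** For $\rho\in M_1$ put $\rho_l^+=\max(\rho_l,\dots,\rho_4,0)$ and $\rho_5^+=0$. Set

$$\alpha_l=\rho^+_l-\rho^+_{l+1},\qquad \beta_l=\rho_l^+-\rho_l.$$

These numbers are non-negative and satisfy $\alpha_l\beta_l=0$. Conversely, every such pair $(\alpha,\beta)$ comes from a unique real vector, namely

$$\rho=\sum\alpha_l(e_1+\dots+e_l)-\sum\beta_le_l.$$

The formula for $f_1$ gives

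$$\delta(\rho):=\delta_{P_1}(-\rho)=2\sum\rho_l^+-\sum\rho_l=\sum(l\alpha_l+\beta_l).$$

The point $\rho$ is even exactly when all $\alpha_l$ and $\beta_l$ are integers. So the even points contribute

$$\prod_{l=1}^4\frac{1-t^{l+1}}{(1-t)(1-t^l)}=\frac{1-t^5}{(1-t)^5}$$

to the series $\sum_\rho t^{\delta(\rho)}$.

If $\rho$ is odd, let $j\in\{1,\dots,5\}$ be the first index with $\rho_j^+=0$. Then $\alpha_l=0$ for $l\ge j$. The non-integral entries are $\alpha_{j-1}$ and the $\beta_l$ with $l\geq j$. Let

$$\rho^{(j)}=\tfrac12(e_1+\dots+e_{j-1}-e_j-\dots-e_4).$$

Subtracting $\rho^{(j)}$ from $\rho$ lowers these entries by $\frac12$, and lowers $\delta$ by $2$. The odd points with given $j\ge2$ therefore contribute

$$t^2\cdot\frac{1-t^{j-1}}{(1-t)^{j-1}}\cdot\frac1{1-t^{j-1}}\cdot\frac1{(1-t)^{5-j}}=\frac{t^2}{(1-t)^4}.$$

Those with $j=1$ contribute the same amount. This proves the last assertion of the proposition.

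It also shows that, in terms of $\rho$, the semigroup $S_{P_1}$ is generated by

$$(0,1),\qquad(-e_l,1),\qquad(e_1+\dots+e_l,\,l),\qquad(\rho^{(j)},2), \tag{1}$$

and that its Hilbert series is

$$\frac{1-t^5}{(1-t)^6}+\frac{5t^2}{(1-t)^5}. \tag{2}$$

**Step 2: the degeneration.** Let $L$ be the space of symmetric tridiagonal matrices whose off-diagonal entries are all equal. It is admissible. The relations $\det A=0$ and $A\Delta=0$ bound the Hilbert series of $R_L$ from above by (2).

Substitute for $B$ the bidiagonal matrix with $B_{ll}=r_l^{1/2}$ and $B_{l,l+1}=z\,r_l^{-1/2}$. Then

$$A_{l,l+1}=z,\qquad A_{ll}=r_l+z^2/r_{l-1},$$

where undefined terms are omitted. So we obtain a homomorphism from $R_L$ to a ring of Laurent polynomials.

Identify $(\rho,e)$ with the monomial of degree $e$ in $r$ and $z$ whose $r$-part is $r^\rho$. Order monomials by comparing the exponent of $z$ first. The generators (1) are then the leading monomials of the following elements, in order:

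- the entry $A_{12}$;
- the entries $A_{l+1,l+1}$;
- the leading principal minors of $A$, which equal $r_1\cdots r_l$;
- the minors $\Delta_j$.

Comparing Hilbert series, we see that the homomorphism is injective and that the initial algebra of its image is exactly $\mathbb C[S_{P_1}]$. A graded algebra degenerates flatly to its initial algebra when the latter is finitely generated. Now apply Lemma 9. ∎

### 2.3. Matrices with zero diagonal

Take two pentagons with vertices $0,\dots,4$, each triangulated by the diagonals $02$ and $03$. Glue them along their sides to obtain a triangulated sphere.

Assign an integer to each of the 18 corners. A triangle then gives each of its edges a *weight*, namely the sum of the integers at the two ends of that edge. Let $\Lambda$ be the lattice of assignments for which the two weights of every edge agree. Let $\Lambda_+$ be the semigroup of non-negative assignments.

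The *degree* of an assignment is half the sum of the weights of the five sides. Let $\ell_v\in\Lambda_+$ take the value $1$ at the corners at the vertex $v$, and $0$ elsewhere. It has degree $1$.

Put $M_2=\Lambda/\langle\ell_0,\dots,\ell_4\rangle$. Each corner $\kappa$ is a linear form on $\Lambda$. The dual of $M_2$ is generated by the differences of corners at a common vertex. We claim that this dual is $N_2$, and that

$$f_2=\chi^{-\deg}\prod_{v}\ \sum_{\kappa\text{ at }v}\chi^\kappa. \tag{3}$$

To see this, write $\lambda_e=\chi^{-\operatorname{weight}(e)/2}$ for each edge $e$. Then $\chi^{-\deg}$ is the product of the $\lambda_e$ over the five sides. The monomial $\chi^\kappa$ is the $\lambda$ of the opposite edge divided by the $\lambda$'s of the two adjacent edges.

The right side of (3) is unchanged by rescaling all edges at a vertex. So we may set $\lambda_{12}=\lambda_{23}=\lambda_{34}=1$, and $\lambda_{02}=\lambda_{03}=1$ on the first pentagon. Put $\lambda_{01}=x$ and $\lambda_{04}=y$, and put $\lambda_{02}=p$ and $\lambda_{03}=q$ on the second pentagon. Then $\chi^{-\deg}=xy$, and the sums at $v=0,\dots,4$ are

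$$1+\frac1{pq}+\frac{1+p}{px}+\frac{1+q}{qy},\quad\frac{1+p}x,\quad\frac{p+q+(1+p)x}p,\quad\frac{p+q+(1+q)y}q,\quad\frac{1+q}y.$$

This proves the claim.

**Proposition 11.** *The variety $X_{P_2}$ is a toric specialization of $X$. If a homomorphism $M_2\to\mathbb Z/2$ vanishes on all points with $\delta_{P_2}\le1$, then it is non-zero on an even number of points with $\delta_{P_2}\le2$.*

*Proof.* Every element of $\Lambda_+$ is uniquely a sum of $\ell_v$'s and a *reduced* element, meaning one whose minimum at each vertex is $0$. Each class $m\in M_2$ has one reduced representative. By (3), its degree is $\delta_{P_2}(m)$, which is positive for $m\neq0$. Hence $\mathbb C[\Lambda_+]$ is free over $\mathbb C[\ell_0,\dots,\ell_4]$, and

$$\mathbb C[\Lambda_+]\big/(\ell_v-\ell_0:v=1,\dots,4)=\mathbb C[S_{P_2}].$$

Write $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$. The coordinate ring of the isotropic cone is $\bigoplus_k\operatorname{Sym}^k\mathbb C^2\otimes\operatorname{Sym}^k\mathbb C^2$. Taking invariants gives

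$$R/(A_{11},\dots,A_{55})=\bigoplus_{\mathbf k\in\mathbb N^5}\mathcal P_{\mathbf k}\otimes\mathcal P_{\mathbf k},$$

where $\mathcal P$ is the Plücker ring of $\operatorname{Gr}(2,5)$ with its $\mathbb Z^5$-grading. Up to a scalar, $A_{ij}$ corresponds to $p_{ij}\otimes p_{ij}$.

We now use the tree degeneration of $\mathcal P$ [SS, HMM]. Label the sides of a triangulated pentagon $1,\dots,5$ cyclically. Then $\mathcal P$ degenerates flatly, compatibly with the $\mathbb Z^5$-grading, to the algebra of non-negative corner assignments with matching weights on the diagonals. The grading records the weights of the sides. The coordinate $p_{ij}$ specializes to the path from side $i$ to side $j$, and these paths generate the semigroup.

Apply this to both factors. We obtain a flat degeneration of $R/(A_{11},\dots,A_{55})$ to $\mathbb C[\Lambda_+]$, in which multiples of the five entries $A_{i,i+1}$, $i\in\mathbb Z/5$, specialize to the five $\ell_v$.

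Impose the four equations making these multiples equal. They form a regular sequence on the special fibre, so the quotient is flat there, with special fibre $\mathbb C[S_{P_2}]$. The other fibres are rings $R_L$. Each such $L$ contains the matrices whose only non-zero entries are the $A_{i,i\pm2}$. These have determinant $2\prod_i A_{i,i+2}$, so $L$ is admissible. Now apply Lemma 9.

For the last assertion, let $\sigma$ be the involution of $M_2$ that exchanges the two pentagons. It preserves $\delta_{P_2}$. A $\sigma$-fixed class has a $\sigma$-fixed reduced representative, which is a sum of doubled paths. Doubled paths have degree $1$, so the homomorphism vanishes on all $\sigma$-fixed classes.

In particular it vanishes on each $m+\sigma m$, and so it is $\sigma$-invariant. Thus $\sigma$ acts freely on the set of points being counted. ∎

Propositions 10 and 11 prove Theorem 5(1).

## 3. The periods

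For $\alpha\in\frac12\mathbb Z$, consider the entire function

$$w_\alpha(a)=\frac1{\Gamma(1+\alpha+a)\,\Gamma(1+\alpha-a)}.$$

At a point $a\in\alpha+\mathbb Z$, it vanishes if $|a|>\alpha$, and it vanishes doubly if $\alpha+|a|<0$. For $d\geq0$ put $D=d/2$ and

$$c_d=(-1)^d\,d!^{10}\sum_{a,b}\partial_a\partial_b\Bigl[ab\;w_D(a+b)^5\,w_D(a-b)^5\Bigr]. \tag{4}$$

The sum is over $a,b\in\frac12\mathbb Z$ with $a+b\in D+\mathbb Z$. Only terms with $|a\pm b|\le D$ contribute. The sequence begins $1,\ 16,\ 1816$.

**Proposition 12.** *The quantum period of $X$ is $e^{-16t}\sum_d c_d\,t^d/d!$. Moreover, $\operatorname{const}(f_1^d)=\operatorname{const}(f_2^d)=c_d$ for all $d$.*

Theorem 5(2) follows at once. We prove the three identities in turn.

### 3.1. The quantum period

Let $G$ be the identity component of the group of similitudes of $\mathbb C^4$. Let $Z$ be the subscheme of the space $V$ of matrices $B$ cut out by the nine quadrics expressing $A\in L$, with $L$ general. Then $X=Z/\!/G$.

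The space $L$ contains no matrix of rank $1$ or $2$. The semistable locus $Z^s=\{A\ne0\}$ is a principal $G$-bundle over $X$ [OR, Sec. 2.3], so it is smooth of dimension $11$. The locus $\{A=0\}$ also has dimension $11$. Hence $Z$ is a complete intersection, and quasimap theory applies [CKM]. The scheme $Z$ has two components consisting of unstable points. This does not affect that theory, which uses only that $Z$ is affine and l.c.i., with free action on a smooth semistable locus.

We compute the small $I$-function by the usual localization; compare [We, Secs. 4–5]. We set the equivariant parameter equal to $1$.

The weights of $G$ on $\mathbb C^4$ are $H/2\pm x_1\pm x_2$, its roots are $\pm2x_1$ and $\pm2x_2$, and each quadric has weight $H$. A cocharacter $\tau$ of degree $d$ is determined by $a=\langle x_1,\tau\rangle$ and $b=\langle x_2,\tau\rangle$, with $(a,b)$ as in (4).

The fixed quasimaps with their only base point at $0$ have the form $\zeta\mapsto\tau(\zeta)B$. Here $\tau$ is dominant, and $B\in Z^s$ has no component of negative $\tau$-weight and is taken modulo the parabolic subgroup $P_\tau$.

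If one of the four weight components of $B$ vanishes, then $A$ has rank at most $2$, which is impossible on $Z^s$. So only those $\tau$ with $|a\pm b|\le D$ occur. For each of them, the fixed component is the whole flag bundle $Z^s/P_\tau\to X$.

The tangent complex of $[Z/G]$ has class $V-\mathfrak g-\mathcal O(H)^{\oplus9}$. The fixed part of the deformation theory is therefore the tangent bundle of $Z^s/P_\tau$, and the moving part is read off from the weights. Pushing forward to $X$ by summation over the Weyl group gives

$$I_d=(-1)^d\sum_{|a\pm b|\le D}\frac{(x_1+a)(x_2+b)}{x_1x_2}\cdot\frac{\prod_{k=1}^d(H+k)^9}{\prod_{\pm,\pm}\prod_{k=1}^{D\pm a\pm b}(H/2\pm x_1\pm x_2+k)^5}.$$

To find the component in $H^0(X)$, set $H=0$ and take the coefficient of $x_1x_2$ in $x_1x_2I_d$. Writing the denominators with Gamma functions introduces the factor $\prod_{\pm,\pm}\Gamma(1\pm x_1\pm x_2)^5$. This factor is even in each variable and equals $1$ at the origin. So the component is $c_d/d!$.

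The $I$-function lies on the Lagrangian cone of $X$ [Zh]. Since $X$ is Fano of index one, homogeneity shows that the small $J$-function is $e^{-c_1t}\sum I_dt^d$. Its component in $H^0(X)$ is the quantum period, as required.

### 3.2. The period of $f_2$

The method is that of Bailey's lemma. For $\alpha\equiv\beta\equiv\gamma \pmod{\mathbb Z}$, put

$$\langle\alpha,\beta,\gamma\rangle=\frac1{(\alpha+\beta)!\,(\beta+\gamma)!\,(\gamma+\alpha)!},$$

which is understood to be $0$ if an argument is negative.

Expand the $d$th power of (3). If the corners of a triangle occur with exponents $n_1,n_2,n_3$, label the edge opposite the first corner by $(n_2+n_3-n_1)/2$, and similarly for the other two edges. A term is constant exactly when the two labels of each diagonal add up to $0$ and the two labels of each side add up to $D$. These conditions also force the exponents at each vertex to add up to $d$. Hence

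$$\operatorname{const}(f_2^d)=d!^5\sum_{\alpha_1,\dots,\alpha_5}F(\alpha_1,\dots,\alpha_5)\,F(D-\alpha_1,\dots,D-\alpha_5), \tag{5}$$

where the $\alpha_i$ are congruent modulo $\mathbb Z$, and

$$F(\alpha_1,\dots,\alpha_5)=\sum_{\mu,\nu}\langle\alpha_1,\alpha_2,\mu\rangle\,\langle-\mu,\alpha_3,-\nu\rangle\,\langle\nu,\alpha_4,\alpha_5\rangle.$$

We use three identities:

$$w_\alpha w_\beta=\sum_\mu\langle\alpha,\beta,\mu\rangle\,w_{-\mu}\quad\text{to first order at each point of }\alpha+\mathbb Z, \tag{6}$$

$$\sum_{a\in\alpha+\mathbb Z}\partial_a\bigl(a\,w_\alpha w_\beta\bigr)=(-1)^{2\alpha}\,\delta_{\alpha+\beta,0}, \tag{7}$$

$$\sum_{\alpha\in\alpha_0+\mathbb Z}w_\alpha(a)\,w_{D-\alpha}(b)=d!\;w_D(a+b)\,w_D(a-b). \tag{8}$$

For $\alpha+\beta\ge0$ and $\alpha\geq\beta$, identity (6) is Gauss's evaluation of ${}_2F_1(-\beta-a,-\beta+a;\alpha-\beta+1;1)$. For $\alpha+\beta<0$, both sides vanish doubly.

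For (7), put $\kappa(a)=(\alpha-a)(\beta-a)w_\alpha w_\beta$. Then

$$\kappa(a-1)-\kappa(a)=2(\alpha+\beta)\,a\,w_\alpha w_\beta,$$

so the sum telescopes if $\alpha+\beta\ne0$. In the remaining case,

$$w_\alpha w_{-\alpha}=\frac{\sin\pi(\alpha+a)\,\sin\pi(\alpha-a)}{\pi^2(\alpha^2-a^2)}.$$

Only $a=\pm\alpha$ contribute, and their total is $(-1)^{2\alpha}$.

Identity (8) is Dougall's bilateral ${}_2H_2$ sum [AAR, Sec. 2.8].

By the vanishing properties of $w_\alpha$, all the following sums have finitely many non-zero terms. Identities (6) and (7) give

$$\langle\alpha,\beta,\gamma\rangle=(-1)^{2\alpha}\sum_a\partial_a(a\,w_\alpha w_\beta w_\gamma).$$

Two more applications of (6) give

$$F(\alpha_1,\dots,\alpha_5)=(-1)^{2\alpha_1}\sum_{a\in\alpha_1+\mathbb Z}\partial_a\bigl(a\,w_{\alpha_1}\cdots w_{\alpha_5}\bigr).$$

Substitute this twice into (5), and sum over each $\alpha_i$ using (8). The result is (4). In particular $c_d\ge0$.

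### 3.3. The period of $f_1$

Let $E(\xi)$ be the polynomial with $E(\xi)+E(\xi+1)=\binom\xi d^5$. It has degree $5d$ and leading coefficient $1/(2\,d!^5)$. We show that $\operatorname{const}(f_1^d)$ and $c_d$ both equal $\pm2^{5d+1}E(0)$. This suffices, because both are non-negative.

**Step 1: the constant term.** Substitute $s_l=\tan(\theta_l+\dots+\theta_4)$. Then each $t_l$ is $\theta_l$ times a unit at the origin, and

$$f_1=\frac1{\cos(\theta_1+\dots+\theta_4)\prod\sin\theta_l},\qquad\prod\frac{dt_l}{t_l}=f_1\prod d\theta_l.$$

Hence $\operatorname{const}(f_1^d)=\operatorname{Res}_{\theta=0}f_1^{d+1}\,d\theta$.

Add $i\epsilon$, with $\epsilon>0$, to the argument of the cosine, and expand using

$$\cos^{-d-1}\Theta=2^{d+1}\sum_{m\geq0}(-1)^m\binom{m+d}d\,e^{i(2m+d+1)\Theta}.$$

The residue of $e^{i(2m+d+1)\theta}\sin^{-d-1}\theta$ at $0$ is $(2i)^d\binom{m+d}d$. Letting $\epsilon\to0$, we find that $\operatorname{const}(f_1^d)$ is $2^{5d+1}$ times the Abel sum of $\sum_m(-1)^m\binom{m+d}d^5$. That Abel sum is $(-1)^dE(0)$.

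**Step 2: $c_d$ as a minor.** For a polynomial $\varphi(\xi)$, put

$$T^d[\varphi]=\sum_{k=0}^d(\varphi\,w_D^5)(\epsilon+k-D)\ \in\mathbb C[\epsilon]/(\epsilon^5).$$

This has the same parity as $\varphi$. Let $\mathcal M_d$ be the $3\times3$ matrix expressing $T^d[1],T^d[\xi^2],T^d[\xi^4]$ in the basis $1,\epsilon^2,\epsilon^4$. Let $\mu_d$ be its upper left $2\times2$ minor.

Put $\xi=a+b$ and $\eta=a-b$. Then $4ab=\xi^2-\eta^2$ and $\partial_a\partial_b=\partial_\xi^2-\partial_\eta^2$. Thus (4) says

$$c_d=(-1)^dd!^{10}\mu_d.$$

**Step 3: $\det\mathcal M_d=\pm32^d/d!^{15}$.** For $d=0$ the matrix is unipotent.

Let $\Psi(\varphi)$ be the even part of $\varphi(\xi+\frac12)(D-\xi)^5$. We have $(D-\xi)w_D(\xi)=w_{D-1/2}(\xi+\frac12)$. So $T^d[\Psi(\varphi)]$ equals $T^{d-1}[\varphi]$ if $\varphi$ is even, and equals $0$ if $\varphi$ is odd.

The map $\Psi$ takes polynomials of degree at most $4$ to even polynomials of degree at most $8$. Its determinant in the monomial bases is

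$$\pm D^{15}\det\begin{pmatrix}1&10&5&0&0\\0&5&10&1&0\\0&1&10&5&0\\0&0&5&10&1\\0&0&1&10&5\end{pmatrix}=\pm2^{10}D^{15}=\pm\frac{d^{15}}{32}.$$

The polynomials $\Psi(\xi)$ and $\Psi(\xi^3)$ are killed by $T^d$, and their leading terms are $-\xi^6$ and $-\xi^8$. Reducing modulo these two polynomials gives

$$\det\mathcal M_{d-1}=\pm\frac{d^{15}}{32}\det\mathcal M_d.$$

The claim follows by induction.

**Step 4: conclusion.** Define a linear form on $\mathbb C[\epsilon]/(\epsilon^5)$ by

$$\lambda(T)=\operatorname{Res}_{\epsilon=0}\,T(\epsilon)E(\epsilon)\Bigl(\frac{\pi}{\sin\pi\epsilon}\Bigr)^5.$$

Then $\lambda(\epsilon^4)=E(0)$. Moreover,

$$w_D(\xi-D)=\frac{(-1)^d\sin\pi\xi}{\pi\,\xi(\xi-1)\cdots(\xi-d)},$$

and $E(\epsilon)\equiv(-1)^kE(\epsilon+k)\pmod{\epsilon^5}$ for $0\le k\le d$. Therefore

$$\lambda(T^d[\varphi])=(-1)^d\sum_{k=0}^d\operatorname{Res}_{\xi=k}\frac{\varphi(\xi-D)\,E(\xi)}{\bigl(\xi(\xi-1)\cdots(\xi-d)\bigr)^5}.$$

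By taking the residue at infinity, this is $0$ for $\varphi=1$ and $\varphi=\xi^2$, and it is $\pm1/(2\,d!^5)$ for $\varphi=\xi^4$.

Expand $\epsilon^4$ in the basis $T^d[1],T^d[\xi^2],T^d[\xi^4]$. By Cramer's rule, the last coefficient is $\mu_d/\det\mathcal M_d$. Applying $\lambda$ gives

$$E(0)=\pm\frac{\mu_d}{2\,d!^5\det\mathcal M_d}=\pm\frac{c_d}{2^{5d+1}}.$$

This completes the proof of Proposition 12. ∎

## 4. Mutations and double covers

Discrepancies of valuations are taken with respect to the invariant volume form $\Omega$ of the torus.

Let $u$ be primitive, let $h\in\mathbb C[u^\perp\cap N]$ be irreducible, and let $k\geq1$. Define a valuation by

$$v_{u,h^k}(f)=\min_j\,(kj+\operatorname{ord}_hf_{(j)}),$$

where $f_{(j)}$ is the level $j$ part of $f$. These valuations, together with the prime divisors of the torus, are all the divisorial valuations of discrepancy $0$ [Co, Lemma 26]. The pair $(u,h^k)$ is a mutation datum of $f$ exactly when $v_{u,h^k}(f)\ge0$.

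### 4.1. Rigidity

*Proof of Theorem 5(3).* Let $g$ have Newton polytope contained in $P_i$, and suppose that it admits all the mutation data of $f_i$. We show that $g$ is a linear combination of $f_i$ and $1$.

We use the following observation. Suppose that the lowest level of $f_i$ for $u$ is $-1$, and that this part is not a monomial. Then it gives a mutation datum of $f_i$. Comparing Newton polytopes, the level $-1$ part of $g$ must be a scalar multiple of it.

**The case of $f_1$.** The product $\tilde g=t_1t_2t_3t_4\,g$ is an even polynomial in $s_1,\dots,s_4$, of degree at most $2$ in $s_1$.

For $l=2,3,4$, the function $f_1$ is regular along $s_l=\infty$. This is the valuation of the datum $u=-e_{l-1}-e_l$, $h=1+t_{l-1}/t_l$. So $\tilde g$ has degree at most $2$ in every $s_l$.

Apply the observation to $u=e_1,\dots,e_4$. It shows that $\tilde g-\tilde g(0)\prod(1+s_l^2)$ is divisible by

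$$t_1t_2t_3t_4=(s_1-s_2)(s_2-s_3)(s_3-s_4)s_4.$$

The quotient depends only on $s_1$, has degree at most $1$, and is even. So it is constant.

**The case of $f_2$.** As a polynomial in $x$ and $y$, it has as Newton polygon the reflexive pentagon with vertices

$$(1,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1).$$

Apply the observation to the five edge normals. The five scalars agree, since adjacent edges share a vertex. So for some constant $c$, the difference $g-cf_2$ depends only on $p$ and $q$.

In the coordinates $(p,q,x,y)$, two further mutation data of $f_2$ are

$$\bigl((1,0,0,0),\ 1+x/q\bigr)\qquad\text{and}\qquad\bigl((-1,0,0,-1),\ 1+x\bigr).$$

Indeed, the four factors of $f_2$ have orders $(-1,1,0,0)$ and $(0,0,-1,1)$ along the corresponding valuations. Thus $g-cf_2$ is regular at $p=0$ and at $p=\infty$, and so it is independent of $p$. By the symmetry $(p,x)\leftrightarrow(q,y)$, it is constant. ∎

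### 4.2. The fibres

The function field $K$ of $\operatorname{Spec}\mathbb C[N_1]$ is the fixed field of the involution $\iota\colon s\mapsto-s$ of $\tilde K=\mathbb C(s_1,\dots,s_4)$. On $(\mathbb P^1)^4$, this involution has sixteen fixed points, where each $s_l$ is $0$ or $\infty$.

At each fixed point, the function

$$\frac1{f_1}=\frac{(s_1-s_2)(s_2-s_3)(s_3-s_4)s_4}{\prod(1+s_l^2)}$$

is regular. Moreover, the form $\Omega/f_1=\pm\prod ds_l/(1+s_l^2)$ generates the canonical bundle there.

*Proof of Theorem 5(4).* **The case of $f_1$.** On the $t$-torus, $f_1$ has a four-dimensional Newton polytope and a simple pole along $t_1=0$. So it is neither a function of one monomial nor a polynomial of degree at least $2$ in another function. By Bertini's theorem, its general fibre is irreducible.

The closure of that fibre in $(\mathbb P^1)^4$ avoids the sixteen fixed points. Hence it is an étale double cover of its quotient by $\iota$. This quotient is a projective model of the general fibre of $f_1$ on $\operatorname{Spec}\mathbb C[N_1]$. The cover pulls back to a connected étale double cover of any resolution.

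**The case of $f_2$.** Fix a general $c$, and project $\{f_2=c\}$ to the $(p,q)$-plane. The generic fibre of this projection is an anticanonical curve in the toric surface of the pentagon above. It is smooth in the torus, and its edge polynomials have simple roots. So it is a smooth curve of genus one. An edge of length one provides a rational point.

As $p\to-1$, all coefficients of $f_2$ tend to $0$. The curve therefore tends to the toric boundary, which is a cycle of rational curves. So its $j$-invariant is not constant.

Let $Y$ be a smooth projective model of $\{f_2=c\}$. Over a small Zariski open subset of the plane, we have a smooth elliptic fibration with a section. Hence $\pi_1(Y)$ is generated by the images of the fundamental groups of the section and of one fibre.

The first image is trivial, because the section is a rational surface. The fibre lies on the elliptic surface over a general line. That surface has a section and non-constant $j$-invariant, so its smooth projective models are simply connected. The second image is therefore trivial too. ∎

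Since the fundamental group is a birational invariant of smooth projective varieties, Theorem 5 is proved.

### 4.3. The cluster variety of the first mirror

Let $f$ be a Laurent polynomial on a torus with function field $K_f$. Let $\mathcal C(f)\subset K_f^\times/K_f^{\times2}$ consist of the classes that have even order along every valuation of discrepancy $0$ on which $f$ is regular. This group is invariant under volume-preserving birational maps, and in particular under mutations.

The prime divisors of the torus force every such class to be the class of a monomial. Hence

$$\mathcal C(f)=\{\nu\in N/2N:\langle u,\nu\rangle\text{ is even for every mutation datum }(u,h)\text{ of }f\}.$$

**Lemma 13.** *The group $\mathcal C(f_1)$ has order two and is generated by $t_1^2$. The group $\mathcal C(f_2)$ is trivial.*

*Proof.* The vectors $u$ used in Sec. 4.1 generate $\mathbb Z^4\subset M_1$ for $f_1$, and they generate $M_2$ for $f_2$. It remains to show that $t_1^2\in\mathcal C(f_1)$.

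Suppose that a valuation $v$ of $K$ has discrepancy $0$, with $v(f_1)\ge0$ and $v(t_1^2)$ odd. Then $v$ ramifies in $\tilde K$, and its extension $\tilde v$ has discrepancy $1$.

The involution $\iota$ acts trivially on the residue field of $\tilde v$. So $\tilde v$ is centred at one of the sixteen fixed points. Since $v(f_1)\ge0$, the regular function $1/f_1$ is a unit at that point, and so $\Omega$ generates the canonical bundle there.

A divisor over a smooth point of a fourfold has discrepancy at least $3$. This is a contradiction. ∎

*Proof of Corollary 6.* All torus charts of $U$ define the same discrepancies, by the Claim in the proof of [Co, Lemma 28]. Fix a chart $j$, and let $P=\operatorname{Newt}(g\circ j)$.

By Lemma 13, the class of $t_1^2$ modulo squares is the class of a monomial in the chart $j$. So $v\mapsto v(t_1^2)\bmod2$ is a homomorphism on the lattice of toric valuations of that chart.

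The non-zero lattice points with $\delta_P\le e$ have an intrinsic description. They are the positive integer multiples $v$ of valuations of discrepancy $-1$ such that $v(g)\ge-e$. This description does not involve $j$.

By Proposition 10, our homomorphism therefore vanishes on all points with $\delta_P\le1$, and it is non-zero on exactly five points with $\delta_P\le2$. By Proposition 11, the polytope $P_2$ admits no such homomorphism. ∎

### 4.4. Higher dimensions

*Proof of Corollary 7.* For $0\le r\le m$, form a sum $f$, in disjoint sets of variables, of the following polynomials:

- $r$ copies of $g_1$;
- $m-r$ copies of $g_2$;
- $k$ copies of $z+z^{-1}$.

Quantum periods are multiplicative [CCGK], so $f$ is a mirror of $X^m\times(\mathbb P^1)^k$. The toric variety of its Newton polytope is the corresponding product of toric specializations. We claim that $\mathcal C(f)\cong(\mathbb Z/2)^r$, which proves the corollary.

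The mutation data of the summands are mutation data of $f$. Now take a vector with lowest level $-1$ for one copy of $g_1$ or $g_2$, and add to it the basis vector dual to one of the variables $z$. The sum again has lowest level $-1$, so it gives a mutation datum of $f$. By Lemma 13, these data show that $\mathcal C(f)$ lies in the span of the $r$ classes $t_1^2$.

Conversely, write $f=g_1+g'$. Let $(u,h)$ be a mutation datum of $f$ with $h$ irreducible, and suppose that the component $u_1\in M_1$ of $u$ is odd. By Proposition 10, the lowest level of $g_1$ for $u_1$ is $-e$ with $e\ge2$.

Then $h^2$ divides $(g_1)_{(-e)}+g'_{(-e)}$. Applying the Euler derivation of $u_1$ shows that $h$ divides $(g_1)_{(-e)}$. So, up to a monomial, $h$ involves only the variables of $g_1$.

Comparing coefficients in the remaining variables, we see that $h^i$ divides $(g_1)_{(-i)}$ for every $i>0$. Thus the primitive vector in the direction of $u_1$ occurs in a mutation datum of $g_1$. By Lemma 13 that vector is even, and hence so is $u_1$. This contradiction shows that all $r$ classes $t_1^2$ lie in $\mathcal C(f)$. ∎

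## References

[AAR] G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.

[CCGGK] T. Coates, A. Corti, S. Galkin, V. Golyshev, A. Kasprzyk, *Mirror symmetry and Fano manifolds*, arXiv:1212.1722.

[CCGK] T. Coates, A. Corti, S. Galkin, A. Kasprzyk, *Quantum periods for 3-dimensional Fano manifolds*, Geom. Topol. 20 (2016).

[CKM] I. Ciocan-Fontanine, B. Kim, D. Maulik, *Stable quasimaps to GIT quotients*, J. Geom. Phys. 75 (2014).

[CKPT] T. Coates, A. Kasprzyk, G. Pitton, K. Tveiten, *Maximally mutable Laurent polynomials*, arXiv:2107.14253.

[Co] A. Corti, *Cluster varieties and toric specializations of Fano varieties*, arXiv:2304.04141.

[DH] C. Doran, A. Harder, *Toric degenerations and Laurent polynomials related to Givental's Landau–Ginzburg models*, Canad. J. Math. 68 (2016).

[GS] A. Goncharov, L. Shen, *Geometry of canonical bases and mirror symmetry*, Invent. Math. 202 (2015).

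[HMM] B. Howard, C. Manon, J. Millson, *The toric geometry of triangulated polygons in Euclidean space*, Canad. J. Math. 63 (2011).

[HT] S. Hosono, H. Takagi, *Mirror symmetry and projective geometry of Reye congruences I*, arXiv:1101.2746; *Determinantal quintics and mirror symmetry of Reye congruences*, arXiv:1208.1813.

[OR] J. C. Ottem, J. V. Rennemo, *Fano varieties with torsion in the third cohomology group*, arXiv:2309.10793.

[Pr] T. Prince, *Mutation equivalence of toric Landau–Ginzburg models*, arXiv:2006.01477.

[SS] D. Speyer, B. Sturmfels, *The tropical Grassmannian*, Adv. Geom. 4 (2004).

[We] R. Webb, *The abelian-nonabelian correspondence for $I$-functions*, arXiv:1804.07786.

[Zh] Y. Zhou, *Quasimap wall-crossing for GIT quotients*, arXiv:1911.02745.
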